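# A short proof of the Romano–Shaikh theorem on stepup procedures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romano and Shaikh found the smallest constant by which a sequence of stepup critical values must be divided to control the $k$-FWER, or the tail probability of the false discovery proportion, under arbitrary dependence. We prove both control and optimality, for both error rates, in one short argument from first principles. The argument uses a single function: the least number of false rejections in an error that can involve a $p$-value of size $t$. Its reciprocal is the weight in Markov's inequality and, after normalization, the density that generates a worst case. This also gives the exact worst-case probability of any error defined by the numbers of false and total rejections.

## 1. The theorem

We test $s$ hypotheses using $p$-values $p_1,\dots,p_s\in[0,1]$. Let $I$ be the set of true nulls and $n=|I|$. A joint law of the $p$-values is *valid* if

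$$P(p_i\le u)\le u\qquad\text{for all } i\in I,\ u\ge0 .$$

Nothing else is assumed about the law.

The *stepup procedure* with critical values $0=c_0\le c_1\le\dots\le c_s$ rejects the hypotheses with the $R$ smallest $p$-values. Here $R$ is the largest $r$ with $p_{(r)}\le c_r$, or $0$ if there is none. When $R\ge1$, the rejected hypotheses are exactly those with $p_i\le c_R$. Let $V$ be the number of rejected true nulls.

Fix $k\in\{1,\dots,s\}$, $\gamma\in[0,1)$ and $\alpha\in(0,1)$. An *error* is the event

$$V\ge k\ \text{ and }\ V>\gamma R .$$

Equivalently, $V\ge m(R)$, where $m(j)=\max\{k,\lfloor\gamma j\rfloor+1\}$. For $\gamma=0$ the probability of an error is the $k$-FWER. For $k=1$ it is $P(\mathrm{FDP}>\gamma)$. A procedure has *level $\alpha$* if this probability is at most $\alpha$ for every $I$ and every valid law.

For a sequence $0=a_0\le a_1\le\dots\le a_s$ and $1\le n\le s$, put

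$$d_j=\max\{m(j),\,j-s+n\},\qquad S_n(a)=n\sum_{\substack{1\le j\le s\\ m(j)\le n}}\frac{a_j-a_{j-1}}{d_j},\qquad D=\max_{1\le n\le s}S_n(a). \tag{1}$$

We assume $a_s>0$, so that $D\ge S_s(a)>0$.

**Theorem 1.**

(i) *The stepup procedure with critical values $\alpha a_j/D$ has level $\alpha$.*

(ii) *If $D'>0$ and the stepup procedure with critical values $\alpha a_j/D'$ has level $\alpha$, then $D'\ge D$. Hence $\alpha a_j/D'\le\alpha a_j/D$ for every $j$.*

This contains both main theorems of Romano and Shaikh [9].

- **$k$-FWER (their Theorem 3.1).** Take $\gamma=0$. Then $S_n=0$ for $n<k$. For $n\ge k$, the terms with $j\le s-n+k$ have $d_j=k$ and telescope, so
$$S_n(a)=n\,\frac{a_{s-n+k}}{k}+n\sum_{k<l\le n}\frac{a_{s-n+l}-a_{s-n+l-1}}{l}.$$
This is their (10), and $D=D_1(k,s)$.

- **FDP (their Theorem 4.1).** Take $k=1$. Then $d_1=1$, and substituting $j=s-n+l$ gives
$$S_n(a)=na_1+n\sum_{\substack{n-s+1<l\le n\\ m(s-n+l)\le n}}\frac{a_{s-n+l}-a_{s-n+l-1}}{\max\{l,\,m(s-n+l)\}}.$$
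This is their (22), and $D=D_2(\gamma,s)$.

We omit $\gamma=1$ because no error can then occur, so control is trivial and there is no smallest constant.

## 2. Previous proofs and what is new

**The original proof.** For each error rate, [9] first places the error event inside a union of events about the order statistics of the null $p$-values (Lemmas 3.1 and 4.1 there). It then applies an inequality for such unions from Lehmann and Romano [8], which extends one of Hommel [7].

For optimality, [9] imports the law of null $p$-values that makes this inequality sharp, and then fits the remaining $p$-values around it. For the FDP, this takes an iterative conditional construction and a separate reduction when $n<\lfloor\gamma s\rfloor+1$.

**Later proofs of (i).** Guo and Rao [6] derive the $k$-FWER case from a generalized closure principle and the same inequality. Döhler [3] recasts the original argument in matrix form.

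The simplest published proof of (i) that I know is due to Guo, He and Sarkar [4, Lemma 3.2 and Theorem 3.6], who also introduced the combined error rate used above. They run an auxiliary stepup procedure on the null $p$-values with reindexed critical values. From it they obtain a pointwise bound on the error indicator, and then take expectations. Their theorem asserts control, not optimality.

I know of no proof of (ii) other than the original one.

**Borrowed ideas.** Bounding an error by a sum of decreasing functions of the null $p$-values is a standard technique. It underlies the arbitrary-dependence bounds of Benjamini and Yekutieli [1], Blanchard and Roquain [2], and [4]. Vovk, Wang and Wang [10] develop it systematically using calibrators. Giving small $p$-values to a uniformly random subset is the device behind the extremal examples of [7, 8] and of Guo and Rao [5] for the false discovery rate.

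**What is new.** We define one function $g$ by a minimum, and both halves of the proof follow from that definition. Control holds because the minimum is a lower bound. Optimality holds because the minimum is attained. No order-statistic inequality, auxiliary procedure, imported extremal law or iteration is needed.

The larger saving is in (ii). We choose the outcome $(V,R)$ first and then write down a $p$-value vector, with at most two distinct entries, that produces it.

The argument also proves more. To my knowledge, the exact formula for arbitrary error sets (Theorem 2) is new. So is the optimality of the constant of [4] when both $k>1$ and $\gamma>0$.

## 3. The exact worst case

Fix $I$ with $n=|I|\ge1$, and fix the critical values $c$. Call a pair of integers $(v,r)$ *feasible* if

$$1\le v\le n\qquad\text{and}\qquad 0\le r-v\le s-n .$$

Let $B$ be any set of feasible pairs, regarded as the bad values of $(V,R)$. With the conventions $\min\varnothing=\infty$ and $1/\infty=0$, define

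$$g(t)=\min\{v:\ (v,r)\in B\text{ for some } r \text{ with } t\le c_r\},\qquad W=n\int_0^\infty\frac{dt}{g(t)} .$$

**Theorem 2.** *Every valid law satisfies $P\{(V,R)\in B\}\le\min\{W,1\}$. If $c_s<1$, some valid law gives equality.*

**Proof.** *The bound.* If $(V,R)\in B$, each of the $V$ rejected true nulls has $p_i\le c_R$, and hence $g(p_i)\le V$. Therefore

$$\mathbf 1\{(V,R)\in B\}\le\sum_{i\in I}\frac1{g(p_i)} . \tag{2}$$

The nonincreasing step function $1/g$ is a nonnegative combination of the indicators of the intervals $[0,c_r]$. Validity thus gives $E[1/g(p_i)]\le\int_0^\infty dt/g(t)$ for $i\in I$. Taking expectations in (2) proves the bound.

*Equality.* We may assume $W>0$. Put $\theta=\min\{W,1\}$. With probability $1-\theta$, set all $p$-values equal to $1$. With probability $\theta$, proceed as follows.

1. Draw $T$ from the probability density $n/(Wg(t))$.
2. Let $v=g(T)$, and take the least $r$ with $(v,r)\in B$ and $T\le c_r$. It exists by the definition of $g$.
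3. Give the $p$-value $T$ to $v$ true nulls chosen uniformly at random and to the first $r-v$ false nulls. Give the $p$-value $1$ to all other hypotheses.

Since $T\le c_r\le c_s<1$, the procedure rejects exactly the $r$ chosen hypotheses, so $(V,R)=(v,r)\in B$. Thus a bad outcome has probability $\theta$.

The law is valid because, for $i\in I$ and $0\le u<1$,

$$P(p_i\le u)=\theta\int_{\{t\in[0,u]:\ g(t)<\infty\}}\frac{n}{Wg(t)}\cdot\frac{g(t)}{n}\,dt\ \le\ \frac{\theta}{W}\,u\ \le\ u.\qquad\blacksquare$$

## 4. Proof of Theorem 1

No error occurs when $n=0$. For $n\ge1$, let $B$ be the set of feasible pairs with $v\ge m(r)$, so that $\{(V,R)\in B\}$ is the error event.

We first compute $g(t)$ for $c_{j-1}<t\le c_j$, where $t\le c_r$ means $r\ge j$. Every $(v,r)\in B$ with $r\ge j$ satisfies

$$n\ \ge\ v\ \ge\ \max\{m(r),\,r-s+n\}\ \ge\ d_j .$$

If $m(j)>n$, there is no such pair, and $g(t)=\infty$. If $m(j)\le n$, then $d_j\le n$, and the value $v=d_j$ is attained:

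- For $j\ge k$ we have $m(j)\le j$, hence $d_j\le j$, and $(d_j,j)\in B$.
- For $j<k$ we have $d_j=k=m(k)$, and $(k,k)\in B$.

Since also $g(t)=\infty$ for $t>c_s$, integration gives $W=S_n(c)$. For $c_j=\alpha a_j/D'$, the maximum of $W$ over $n$ is therefore $\alpha D/D'$.

(i) If $D'=D$, Theorem 2 bounds the error probability by $\alpha$.

(ii) Suppose $D'<D$. If $c_s<1$, apply Theorem 2 with a maximizing $n$. It gives a valid law with error probability $\min\{\alpha D/D',1\}>\alpha$. If $c_s\ge1$, the procedure always rejects every hypothesis, so it errs with probability $1$ when $n=s$. In neither case does it have level $\alpha$. $\blacksquare$

## 5. Complements

Nothing in this section is needed for the proof above.

**An example.** Take $s=5$, $n=2$, $k=1$ and $\gamma=1/2$, with $c_5<1$ and $c_1+c_3\le1$. The usual device of setting all false-null $p$-values to $0$ produces no errors here, since it forces $\mathrm{FDP}\le2/5$. This is why optimality is harder for the FDP than for the $k$-FWER in [9].

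Here $g=1$ on $[0,c_1]$, $g=2$ on $(c_1,c_3]$, and $g=\infty$ beyond $c_3$. The construction produces the outcomes $(V,R)=(1,1),(2,2),(2,3)$ with probabilities $2c_1$, $c_2-c_1$ and $c_3-c_2$. Their sum is the exact worst case, $W=c_1+c_3$.

**Exactly uniform null $p$-values.** Theorem 1(ii) remains true if level $\alpha$ is required only for laws whose null $p$-values are exactly uniform. The case $c_s\ge1$ is unchanged, so suppose $c_s<1$.

In our construction, each null $p$-value has a density $f\le1$ on $[0,1)$ and an atom at $1$ of mass $\int_0^1(1-f)>0$. Replace each null $p$-value equal to $1$ by an independent draw from the density proportional to $1-f$. All null $p$-values are now uniform.

Lowering $p$-values cannot decrease $R$, so every previously rejected hypothesis stays rejected. False nulls with $p$-value $1$ stay unrejected. Hence $(V,R)$ becomes $(V+h,R+h)$ for some $h\ge0$. This preserves both $V\ge k$ and $V>\gamma R$, so the error probability does not decrease.

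**The constant of Guo, He and Sarkar.** For $k\le v\le n$, let $j(v)=\max\{j\le s:d_j\le v\}$. This is the index called $\tilde m(v)$ in [4]. Grouping the terms of (1) by the value of $d_j$ gives

$$S_n(a)=n\left(\frac{a_{j(k)}}{k}+\sum_{v=k+1}^{n}\frac{a_{j(v)}-a_{j(v-1)}}{v}\right).$$

Thus $D$ is the constant of [4, Theorem 3.6]. That theorem uses the sequence $a_{\max\{j,k\}}$, which has the same $D$ because $j(k)\ge k$. By Theorem 1(ii) and the preceding paragraph, their constant is optimal, even under their assumption of uniform null $p$-values.

**The Hommel–Lehmann–Romano inequality.** Take $n=s$, $k=1$, $\gamma=0$ and $c_s<1$. Theorem 2 and the identity $W=S_n(c)$ give

$$\max_{\text{valid laws}}P\Big(\bigcup_{j=1}^s\{p_{(j)}\le c_j\}\Big)=\min\Big\{1,\ s\sum_{j=1}^s\frac{c_j-c_{j-1}}{j}\Big\}.$$

So the inequality on which the original proof rests, together with its sharpness, comes out as a special case.
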